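# A short proof of Rathmair's stability theorem for STFT phase retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rathmair proved that, for a class of non-Gaussian windows, the stability of short-time Fourier transform (STFT) phase retrieval is controlled by the Poincaré constant of a smoothed spectrogram. We give a short, self-contained proof of this theorem and of the abstract theorem behind it, with the same hypotheses and the same exponent. The proof applies the ordinary Poincaré inequality once, to one explicit function: the normalized local correlation of the two signals. It also gives a stronger estimate.

## 1. Introduction

### 1.1 Notation

A *translation stable weight* is a continuous function $\gamma\ge0$ on $\mathbb R^d$, not identically zero, such that $\gamma(z+\tau)\le\mu(\tau)\gamma(z)$ for all $z,\tau$ and some locally bounded *control function* $\mu$. Such a weight is strictly positive, and for some $M\geq 1$,

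$$
M^{-1}\gamma(z)\le\gamma(z+\tau)\le M\gamma(z)\qquad(|\tau|\le1). \tag{1}
$$

Associated with $\gamma$ are the weights

$$
\sigma(\tau)=\int\gamma(x)\gamma(x+\tau)\,dx,\qquad
\Gamma(y,z)=\sigma(z-y)=\int\gamma(x-y)\gamma(x-z)\,dx .
$$

We write $\|G\|_{L^2(v)}^2=\int|G|^2v$ and $(F\otimes\overline H)(y,z)=F(y)\overline{H(z)}$. For a measurable $\chi:\mathbb R^d\to[0,1]$, put

$$
\|G\|_{\mathcal L(\chi)}^4=\int\Big(\int_{B_1(x)}|G|^2\Big)^2\chi(x)\,dx .
$$

For $v,w\ge0$ with $v\in L^1$, the *Poincaré constant* $C_P(v,w)$ is the least constant such that

$$
\min_{c\in\mathbb C}\int|u-c|^2v\le C_P(v,w)\int|\nabla u|^2w
$$

for all $u\in C_b^\infty$, the smooth functions with bounded derivatives of every order $\geq 0$. Real and complex test functions give the same constant.

Given $F\in L^4(\mathbb R^d)$ and an integrable $\gamma$, we always write

$$
w=(|F|^2*\gamma)^2,\qquad P=C_P(w\chi,w).
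$$

Here $w\in L^1$ by Young's inequality. We assume $P<\infty$, since otherwise no bound is asserted.

### 1.2 The theorems

The two main results of [R] are the following.

**Theorem A** ([R, Theorem 1.9]). *Let $\gamma$ be an integrable translation stable weight. Let $V\subseteq L^4(\mathbb R^d)$ be a linear space such that, for some constant $C_V$,*

$$
\|F\otimes\overline F-H\otimes\overline H\|_{L^2(\Gamma)}\le C_V\big\||F|^2-|H|^2\big\|_2\qquad(F,H\in V). \tag{2}
$$

*Then there is $C=C(d,\gamma,C_V)$ such that, for all measurable $\chi:\mathbb R^d\to[0,1]$ and all $F,H\in V$,*

$$
\inf_{|\lambda|=1}\|H-\lambda F\|_{\mathcal L(\chi)}\le C(1+P)^{1/4}\big\||F|^2-|H|^2\big\|_2^{1/2}. \tag{3}
$$

The STFT with window $0\neq g\in L^2(\mathbb R)$ is

$$
\mathcal V_gf(x,\xi)=\int f(t)\overline{g(t-x)}e^{-2\pi i\xi t}\,dt .
$$

The pair $(g,\gamma)$ is *admissible* if $\gamma$ and $|\mathcal V_gg|$ are translation stable weights on $\mathbb R^2$, and $|\mathcal V_gg|$ has a control function $\mu\in L^2(\sigma)$.

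**Theorem B** ([R, Theorem 1.13]). *If $(g,\gamma)$ is admissible, then (3) holds for all measurable $\chi:\mathbb R^2\to[0,1]$ and all $F,H\in\mathcal V_g(L^2(\mathbb R))$, with $C=C(g,\gamma)$.*

### 1.3 Previous work

For the Gaussian window, stability estimates in terms of Poincaré and Cheeger constants were proved in [ADGY, GR1, GR2] using complex analysis. The recovery of $F\otimes\overline F$ from its diagonal appears in [GR3]. Local phases are glued by graph connectivity in [CDDL, GR3].

Later work treats dense instabilities and stability on bounded sets [APTW], kernel Cheeger constants [FG], and $L^2$-stability for Gaussian and Hermite windows [BDPRT, BR]. I know of no proof of Theorems A and B other than Rathmair's.

His proof of Theorem A selects an optimal local phase at every point. This selection need not be continuous, so the Poincaré inequality cannot be applied to it. The argument then has three parts:

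1. It proves a new Poincaré inequality without derivatives [R, Theorem 2.8].
2. It compares the optimal phases at neighbouring points and bounds $\inf_{c\in\mathbb C}\|H-cF\|_{\mathcal L(\chi)}$ [R, Lemma 2.1 and Proposition 3.1].
3. It restores the constraint $|c|=1$ by two further norm inequalities [R, Lemmas 3.2 and 3.3].

### 1.4 What is new

In place of the optimal local phase we use

$$
u=\frac{2\,(H\overline F)*\gamma}{(|F|^2+|H|^2)*\gamma}.
$$

Once $\gamma$ is mollified, $u$ is smooth and satisfies $|\nabla u|^2\le L^2(1-|u|^2)$ for a constant $L$ depending only on $\gamma$. The quantity $1-|u|^2$ is directly controlled by the left side of (2). So the proof needs no selection of phases, no modified Poincaré inequality and no comparison of neighbouring points. The unimodular constant comes from a one-line scalar identity.

The argument proves the following estimate, which implies Theorem A at once.

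**Theorem 1.** *Let $\gamma$ be an integrable translation stable weight on $\mathbb R^d$. There is $C=C(d,\gamma)$ such that, for all measurable $\chi:\mathbb R^d\to[0,1]$ and all $F,H\in L^4(\mathbb R^d)$, some $\lambda$ with $|\lambda|=1$ satisfies*

$$
\int\big((|F|^2+|H|^2)*\gamma\big)\,\big(|H-\lambda F|^2*\gamma\big)\,\chi
\;\le\; C(1+P)\,\|F\otimes\overline F-H\otimes\overline H\|_{L^2(\Gamma)}^2 . \tag{4}
$$

The left side of (4) is quadratic in the error $H-\lambda F$, whereas $\|H-\lambda F\|^4_{\mathcal L(\chi)}$ is quartic. This yields a bound that is linear in the error of the intensities (Corollary 3).

Section 2 proves Theorems 1 and A. Section 3 deduces Theorem B. That deduction follows Rathmair's idea, and we prove the identity it needs from the definition of the STFT. Beyond basic integration theory, Sections 2 and 3 use only the Cauchy–Schwarz and Young inequalities and Plancherel's theorem.

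## 2. Proofs of Theorems 1 and A

### Proof of Theorem 1

**Setup.** Fix a smooth $\phi\ge0$ supported in the unit ball with $\int\phi=1$, and let $k=\gamma*\phi$. Then $k\in L^1\cap L^2$, and $k$ also satisfies (1). By (1),

$$
M^{-1}\gamma\le k\le M\gamma,\qquad |\partial^\alpha k|=|\gamma*\partial^\alpha\phi|\le M^2\|\partial^\alpha\phi\|_1\,k .
$$

Replacing $\gamma$ by $k$ changes $w$, $\Gamma$ and the left side of (4) by factors of at most $M^2$. It therefore changes $P$ by a factor of at most $M^4$. So we may assume that $\gamma\in L^1\cap L^2$ is smooth and that

$$
|\partial^\alpha\gamma|\le C_\alpha\gamma\ \text{ for all }\alpha,\qquad|\nabla\gamma|\le L\gamma. \tag{5}
$$

We may also assume that $m=|F|^2+|H|^2$ is not almost everywhere zero. Put $K=F\otimes\overline F-H\otimes\overline H$ and

$$
a=|F|^2*\gamma,\qquad b=|H|^2*\gamma,\qquad p=(H\overline F)*\gamma,
$$

$$
s=a+b>0,\qquad u=\frac{2p}{s},\qquad D=s^2(1-|u|^2).
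$$

Note that $w=a^2\le s^2$.

The convolutions are finite everywhere, and (1) and (5) justify differentiating them under the integral sign. Since $2|H\overline F|\le m$, the ratios $\partial^\alpha p/s$ and $\partial^\alpha s/s$ are bounded by $C_\alpha$. Every derivative of $u$ is a polynomial in these ratios, so $u\in C_b^\infty$.

**Step 1: $K$ controls $D$.** We have $D=(a+b)^2-4|p|^2$, and $|p|^2\le ab$ by Cauchy–Schwarz. Hence, at each point $x$,

$$
(a-b)^2\le D\le2(a^2+b^2-2|p|^2)=2\iint|K(y,z)|^2\gamma(x-y)\gamma(x-z)\,dy\,dz, \tag{6}
$$

where the equality follows by expanding $|K|^2$. Integrating in $x$ gives

$$
\int D\le2\|K\|_{L^2(\Gamma)}^2. \tag{7}
$$

**Step 2: $D$ controls $\nabla u$.** Write $2H\overline F=qm$, with $q=0$ where $m=0$, so that $|q|\le1$. Then $u(x)$ is the mean of $q$ under the probability measure

$$
d\pi_x(y)=\frac{m(y)\gamma(x-y)}{s(x)}\,dy .
$$

Differentiating $su=(qm)*\gamma$ and using $s=m*\gamma$, we get

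$$
\nabla u(x)=\int\big(q(y)-u(x)\big)\frac{\nabla\gamma(x-y)}{\gamma(x-y)}\,d\pi_x(y).
$$

By (5) and Cauchy–Schwarz,

$$
|\nabla u(x)|^2\le L^2\int|q-u(x)|^2\,d\pi_x=L^2\Big(\int|q|^2\,d\pi_x-|u(x)|^2\Big)\le L^2\big(1-|u(x)|^2\big).
$$

Thus $w|\nabla u|^2\le L^2D$. The Poincaré inequality now gives $c\in\mathbb C$ with

$$
\int|u-c|^2w\chi\le L^2P\int D. \tag{8}
$$

**Step 3: the phase of $c$ works.** Write $c=r\lambda$ with $r\ge0$ and $|\lambda|=1$. Let $t=\operatorname{Re}(\overline\lambda u)$, which takes values in $[-1,1]$. Expanding the square gives $|H-\lambda F|^2*\gamma=s(1-t)$, so the left side of (4) is $\int s^2(1-t)\chi$. Now

$$
1-t\le(1+r)^2(1-t)+(1-r)^2(1+t)=2(1+r^2-2rt)=2\big(|u-c|^2+1-|u|^2\big).
$$

Also $s^2=(2a+(b-a))^2\le8w+2D$, by (6). Since $1-t\le2$ and $w(1-|u|^2)\le D$, we obtain

$$
s^2(1-t)\le8w(1-t)+4D\le16\,w|u-c|^2+20D .
$$

Multiply by $\chi\le1$, integrate, and apply (8) and (7):

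$$
\int s^2(1-t)\chi\le(20+16L^2P)\int D\le(40+32L^2P)\|K\|_{L^2(\Gamma)}^2.\qquad\blacksquare
$$

### Proof of Theorem A

Take $\lambda$ from Theorem 1 and let $G=H-\lambda F$. By (1), $\mathbf 1_{B_1(0)}\le M\gamma/\gamma(0)$. Also $|G|^2\le2(|F|^2+|H|^2)$. Therefore

$$
\|G\|_{\mathcal L(\chi)}^4=\int\big(|G|^2*\mathbf 1_{B_1(0)}\big)^2\chi
\le\frac{2M^2}{\gamma(0)^2}\int\big((|F|^2+|H|^2)*\gamma\big)\big(|G|^2*\gamma\big)\chi .
$$

Apply (4), then (2), and take fourth roots. $\blacksquare$

*Sources of the ingredients.* The expansion of $|K|^2$ in (6) is standard and is also used in [R, Lemma 2.1]. Mollification appears in [R, Theorem 2.8], where it is applied to the test function rather than to $\gamma$. Writing the gradient of a conditional mean as a covariance, as in Step 2, is a familiar device in the study of Poincaré inequalities; compare [KV, §5.1].

## 3. Proof of Theorem B

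It remains to verify (2) for the STFT. The next lemma is a form of the classical ambiguity-function relation. For $K=F\otimes\overline F-H\otimes\overline H$ it is [R, Lemma 2.10].

**Lemma 2.** *Let $g,f_j,h_j\in L^2(\mathbb R)$, and consider the finite sums $K=\sum_j\mathcal V_gf_j\otimes\overline{\mathcal V_gh_j}$ and $A=\sum_j\mathcal V_{h_j}f_j$. For every $\tau=(\tau_1,\tau_2)\in\mathbb R^2$,*

$$
\int|K(z,z+\tau)|^2\,dz=\int|A(z)|^2\,|\mathcal V_gg(z+\tau)|^2\,dz. \tag{9}
$$

*Proof.* Put $R_r(t)=\sum_jf_j(t)\overline{h_j(t-r)}$ and $W_r(t)=g(t)\overline{g(t-r)}$. These functions are integrable, with Fourier transforms $A(r,\cdot)$ and $\mathcal V_gg(r,\cdot)$.

Let $z=(x,\xi)$. In each term of $K(z,z+\tau)$, multiply the two absolutely convergent STFT integrals and call their variables $t$ and $t-r$. This gives

$$
K(z,z+\tau)=\int J(x,r)e^{-2\pi i(\xi+\tau_2)r}\,dr,\qquad
J(x,r)=\int R_r(t)e^{2\pi i\tau_2t}\,\overline{W_{r+\tau_1}(t-x)}\,dt .
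$$

For fixed $x$, the function $J(x,\cdot)$ is integrable by Fubini's theorem. For fixed $r$, the function $J(\cdot,r)$ is a convolution of two integrable functions, and its Fourier transform is

$$
\eta\mapsto A(r,\eta-\tau_2)\,\overline{\mathcal V_gg(r+\tau_1,\eta)} .
$$

Plancherel's identity holds for every integrable function, with values in $[0,\infty]$. Applying it first in $\xi$ and then in $x$ yields

$$
\int|K(z,z+\tau)|^2\,dz=\iint|J(x,r)|^2\,dx\,dr=\iint|A(r,\eta-\tau_2)|^2|\mathcal V_gg(r+\tau_1,\eta)|^2\,d\eta\,dr .
$$

Replacing $\eta$ by $\eta+\tau_2$ gives (9). $\blacksquare$

**Proof of Theorem B.** We check the hypotheses of Theorem A for $V=\mathcal V_g(L^2(\mathbb R))$. By Plancherel and Cauchy–Schwarz, $V\subseteq L^2\cap L^\infty\subseteq L^4$.

Taking the supremum over $z$ in $|\mathcal V_gg(z+\tau)|\le\mu(\tau)|\mathcal V_gg(z)|$ shows that $\mu\ge1$. Hence $(\int\gamma)^2=\int\sigma\le\int\mu^2\sigma<\infty$, so $\gamma$ is integrable.

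Finally, let $K=F\otimes\overline F-H\otimes\overline H$ with $F,H\in V$. Comparing (9) at $\tau$ with (9) at $0$ gives

$$
\|K\|_{L^2(\Gamma)}^2=\int\sigma(\tau)\int|K(z,z+\tau)|^2\,dz\,d\tau\le\|\mu\|_{L^2(\sigma)}^2\int|K(z,z)|^2\,dz .
$$

Since $K(z,z)=|F(z)|^2-|H(z)|^2$, this is (2) with $C_V=\|\mu\|_{L^2(\sigma)}$. $\blacksquare$

The proof applies verbatim to windows in $L^2(\mathbb R^n)$.

## 4. Complements

Nothing in this section is needed for Theorems A and B.

### 4.1 A linear estimate

For $\chi=1$, the convolutions in (4) can be removed in the STFT setting.

**Corollary 3.** *Let $(g,\gamma)$ be admissible. There is $C=C(g,\gamma)$ such that, for all $F,H\in\mathcal V_g(L^2(\mathbb R))$ and with $P=C_P(w,w)$,*

$$
\big\||F|^2-|H|^2\big\|_2\le\inf_{|\lambda|=1}\big\|(|F|+|H|)(H-\lambda F)\big\|_2\le C(1+P)^{1/2}\big\||F|^2-|H|^2\big\|_2 .
$$

*Proof.* The first inequality follows from $\big||H|-|F|\big|\le|H-\lambda F|$.

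For the second, note that $|\mathcal V_gg|$ satisfies (1) with some constant $M_g$. Integrating (9) against $\sigma$ over $|\tau|\le1$ shows that every $K$ as in Lemma 2 satisfies

$$
\|K\|_{L^2(\Gamma)}^2\ge\kappa\int|K(z,z)|^2\,dz,\qquad\kappa=M_g^{-2}\int_{|\tau|\le1}\sigma>0 .
$$

Take $\lambda$ from Theorem 1 with $\chi=1$, and let $G=H-\lambda F\in\mathcal V_g(L^2(\mathbb R))$. The left side of (4) equals

$$
\|F\otimes\overline G\|_{L^2(\Gamma)}^2+\|H\otimes\overline G\|_{L^2(\Gamma)}^2\ge\kappa\int(|F|^2+|H|^2)|G|^2\ge\frac\kappa2\big\|(|F|+|H|)G\big\|_2^2 .
$$

Now bound the right side of (4) by (2). $\blacksquare$

In particular, the reconstruction error in $L^2(|F|^2)$ is at most linear in the error of the intensities. Since $|H-\lambda F|\le|F|+|H|$, the corollary also shows that Theorem B with $\chi=1$ holds with the $L^4$ norm in place of the $\mathcal L(1)$ norm.

### 4.2 The two model windows

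For completeness, we check that the two windows of [R], which come from [GJM], are admissible with $\gamma(x,\xi)=e^{-\alpha|x|-\beta|\xi|}$. For this weight,

$$
\sigma(\tau)=(\alpha^{-1}+|\tau_1|)(\beta^{-1}+|\tau_2|)\,\gamma(\tau).
$$

For $g(t)=e^{-t}\mathbf 1_{(0,\infty)}(t)$, direct integration gives

$$
|\mathcal V_gg(x,\xi)|=\frac{e^{-|x|}}{2|1+\pi i\xi|}.
$$

So $\mu(\tau)=e^{|\tau_1|}(1+\pi|\tau_2|)$ is a control function, and the pair is admissible for $\alpha>2$ and $\beta>0$.

For $g(t)=\exp(t-e^t)$, the substitution $v=e^t(1+e^{-x})$ and Stirling's formula give

$$
|\mathcal V_gg(x,\xi)|=\frac{1}{4\cosh^2(x/2)}\Big|\int_0^\infty v^{1-2\pi i\xi}e^{-v}\,dv\Big|\asymp e^{-|x|}(1+|\xi|)^{3/2}e^{-\pi^2|\xi|}.
$$

So $\mu(\tau)=Ce^{|\tau_1|}(1+|\tau_2|)^{3/2}e^{\pi^2|\tau_2|}$ is a control function, and the pair is admissible for $\alpha>2$ and $\beta>2\pi^2$. (These two thresholds appear interchanged in [R, Lemma 1.11(i)].)
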